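\documentclass[prx,aps,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Sharp localization threshold in non-Hermitian quantum random energy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we determine where the eigenstates of the quantum random energy model (QREM) with random gain and loss localize. For $L$ spins, resonance counting has predicted a critical disorder $W_c\sim\ln^{1/2}L$ and mobility edges at finite energy density. We treat the problem rigorously, both for the usual uniform spin-flip amplitudes and for amplitudes with independent random signs. For random signs we prove that $W_c=\sqrt{2\ln L}$ to leading order. Above it, the inverse participation ratio of mid-spectrum states tends to $1-W_c^2/W^2$, and we find their Fock-space profile in closed form. For uniform amplitudes we prove delocalization below the same threshold, while localization just above it remains open. In both models the predicted mobility edges are absent: for every $W>0$, almost all states at any non-real energy density concentrate on a single spin configuration.
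\end{abstract}
\maketitle

\section{Introduction}

Strong disorder can keep an isolated interacting system from reaching equilibrium, a phenomenon called many-body localization (MBL)~\cite{BAA,Imbrie}. A standard simplified setting for it is the quantum random energy model (QREM)~\cite{LPS}. There each spin configuration has an independent energy, so the problem becomes an Anderson model on a hypercube.

Monitoring changes this problem. If only trajectories without detector clicks are kept, the evolution is generated by a non-Hermitian Hamiltonian~\cite{Ashida}, and random rates make the potential complex. A resonance then requires two real parameters to match. The resulting enhancement of localization has been seen on cubic lattices~\cite{HS}, in long-range random matrices~\cite{RP}, and recently on hyperbolic lattices~\cite{KG}. For interacting chains the evidence is mainly numerical, and its interpretation is debated~\cite{HKU,Brighi}.

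The closest work to ours is that of De Tomasi and Khaymovich~\cite{DK}, who introduced the non-Hermitian QREM. Using the forward-scattering approximation, they obtained $W_c\simeq[(4e/\pi)\ln L]^{1/2}$ at the band center, far below the Hermitian estimate $\sqrt L\ln L$. They also obtained a mobility edge $W^{-1}=\ep e^{1+\ep^2}$ at finite energy density $\ep$. This approximation drops all self-energies and is not controlled.

The sharp rigorous results that we know of concern Hermitian models on tree-like graphs. Building on Ref.~\cite{AW}, Bapst~\cite{Bapst} proved the large-connectivity threshold predicted in Refs.~\cite{Anderson,ACAT} and raised the hypercube as a further problem. Mobility edges have since been established on the Bethe lattice and on random regular graphs~\cite{AL}. For the Hermitian QREM, the low-energy states are rigorously understood~\cite{MW}.

In this work, we prove the $\ln^{1/2}L$ law, with prefactor $\sqrt2$, on the hypercube with random hopping signs, and we compute the localized mid-spectrum eigenstates. For uniform hopping we prove the same lower bound on $W_c$. For both we rule out the predicted mobility edge.

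Section~\ref{sec:model} defines the models and Sec.~\ref{sec:results} states the results. The proofs are in Sec.~\ref{sec:proofs}, first at finite and then at zero energy density. Section~\ref{sec:concl} lists what remains open.

\section{Model \& Methods}\label{sec:model}

The $N=2^L$ spin configurations are the sites of a hypercube with Hamming distance $d$. We consider
\begin{equation}
H=A+V,\qquad A_{xy}=s_{xy}\,\one_{d(x,y)=1}.
\end{equation}
The diagonal entries $V_x$ are independent complex variables with density
\begin{equation}
\rho(v)=\frac{e^{-|v|^2/\sigma^2}}{\pi\sigma^2},\qquad \sigma=W\sqrt L .
\end{equation}
For \emph{uniform hopping}, $s_{xy}=1$. This is the model of Ref.~\cite{DK} with equal real and imaginary disorder, normalized as in the calculation there. For \emph{random signs}, the $s_{xy}=s_{yx}=\pm1$ are independent and fair. The zero-energy argument of Ref.~\cite{DK} treats paths as incoherent and gives the same prediction for both models.

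In both cases $H^T=H$. The eigenvalues are almost surely simple, since the discriminant is a nonzero polynomial in $V$. For a normalized right eigenvector, $H\psi=E\psi$, our probes are the largest weight $\|\psi\|_\infty^2$ and
\begin{equation}
IPR_2=\sum_x|\psi(x)|^4\le\|\psi\|_\infty^2,\qquad K=\frac1{|\psi^T\psi|^2}\ge1 .
\end{equation}
The Petermann factor $K$ measures non-orthogonality~\cite{CM}.

A \emph{fraction} of states means a ratio of disorder-averaged numbers of states. \emph{Mid-spectrum} states are those with $|E|\le\delta_L\sigma$, where $\delta_L\to0$ sufficiently slowly. Constants $C,c>0$ do not depend on $L$ and may change between lines.

\section{Results}\label{sec:results}

We start with finite energy density.

\begin{theorem}\label{th:finite}
Fix $W>0$ and a closed disc $D\subset\mathbb C$. Assume $D\cap[-1,1]=\emptyset$ for uniform hopping, or $0\notin D$ for random signs. For large $L$, all but a fraction $e^{-cL}$ of the eigenstates with $E/L\in D$ satisfy $\|\psi\|_\infty^2\ge1-C/L$.
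\end{theorem}

The mobility edge of Ref.~\cite{DK} is derived with the same Gaussian weight for the real and imaginary parts of the energy. It thus predicts extended states at small non-real energy densities, which Theorem~\ref{th:finite} excludes.

At zero energy density the control parameter is
\begin{equation}
g(E)=2\pi\rho(E)L\ln L=\frac{2\ln L}{W^2}\,e^{-|E|^2/\sigma^2}.
\end{equation}

\begin{theorem}\label{th:deloc}
For either hopping, let $W\to\infty$ with $W^2=O(\ln L)$. For every $\delta>0$, all but a vanishing fraction of the eigenstates satisfy
\begin{equation}\label{eq:max}
\|\psi\|_\infty^2\le\sqrt{\max\{1-g(E),0\}}+\delta .
\end{equation}
\end{theorem}

For $g(0)>1$, the states in the disc $|E|^2\le\sigma^2\ln g(0)$ are therefore delocalized, in the sense that $IPR_2\to0$. By Lemma~\ref{lem:dos} below, this disc holds a fraction $1-1/g(0)+o(1)$ of the spectrum.

To describe the localized side, define
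\begin{equation}
c_n(g)=\binom{2n}{n}\Big(\frac g4\Big)^n .
\end{equation}
The sum $\sum_{n\ge0}c_n(g)$ equals $(1-g)^{-1/2}$ for $g<1$ and diverges otherwise.

\begin{theorem}\label{th:loc}
For random signs, let $g(0)\to g<1$.

(a) Fix $\lambda\ge1$ with $\lambda g<1$. For every set $B\subset\mathbb C$ of area $|B|$,
\begin{multline}\label{eq:exp}
\Ex\sum_{E\in B}K\sum_{x,y}\lambda^{d(x,y)}|\psi(x)\psi(y)|^2\\
\le\frac{1+o(1)}{1-\lambda g}\,N\rho(0)|B| .
\end{multline}

(b) Let $g>0$ and $\delta>0$. All but a vanishing fraction of the mid-spectrum states have a center $x$ such that $|\psi(y)|^2<\delta$ for all $y\ne x$ and
\begin{equation}\label{eq:profile}
\sum_{n\ge0}\Big|\sum_{y:\,d(x,y)=n}|\psi(y)|^2-\sqrt{1-g}\;c_n(g)\Big|<\delta .
\end{equation}
The mean of $K$ over mid-spectrum states tends to $1/(1-g)$.
\end{theorem}

Part (a) gives exponential localization of almost all states. For random signs, Theorems~\ref{th:deloc} and~\ref{th:loc} together yield our main result, the mean over mid-spectrum states at fixed $W/W_c$:
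\begin{equation}\label{eq:main}
\boxed{\;\overline{IPR_2}\to\max\Big\{1-\frac{W_c^2}{W^2},0\Big\},\quad W_c=\sqrt{2\ln L}\;}
\end{equation}

The transition is continuous on this scale. The limiting profile has mean radius $g/[2(1-g)]$, which diverges as $(W-W_c)^{-1}$. This is consistent with the exponent $\nu\approx1$ fitted in Ref.~\cite{DK}. The critical value fitted there, about $0.5$, is below $\sqrt2$. Our small parameter is $1/\ln L$, and we make no claim about numerically accessible sizes.

The picture behind the proofs is as follows. Along a path leaving the center, each step multiplies $|\psi|^2$ by $L^{b}$. After summing over the $L$ directions, all $b\in(-1,1)$ carry equal weight, with total $g$ per step. A typical sample contains only paths on which the running sum of the $b$'s stays negative. This survival condition turns $g^n$ into $c_n(g)$. The cutoff on both sides of $b$ is the complex counterpart of the one in Refs.~\cite{Anderson,ACAT,Bapst}.

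\section{Analytical consideration}\label{sec:proofs}

\subsection{Eigenvectors of the non-Hermitian QREM}

Fix $z\in\mathbb C$. All inverses below exist almost surely. For a set $U$ of sites and $x\in U$, let $\chi_x$ be the vector that equals $\delta_x$ on $U$ and solves $(H-z)\chi_x=0$ off $U$. Put
\begin{equation}
T=A_{UU}-A_{UU^c}(H_{U^c}-z)^{-1}A_{U^cU}.
\end{equation}
Neither $T=T^T$ nor $\chi_x$ depends on $V_U$. On $U$, the vector $(H-z)\sum_xa_x\chi_x$ equals $(V_U-z+T)a$.

For $U=\{x\}$ we write $\phi^x=\chi_x$, $X=\|\phi^x\|^2$, and
\begin{equation}
v_x=z-T_{xx}=z-\sum_{y\sim x}s_{xy}\phi^x(y).
\end{equation}
Then $(H-z)\phi^x=(V_x-v_x)\delta_x$. Boundedness of $X$ is the analog of the Simon--Wolff criterion~\cite{SW}.

For $U=\{x,y\}$, put $\tau=T_{xy}$, $\alpha=z-T_{xx}$, $\beta=z-T_{yy}$ and $t=1/(V_y-\beta)$. Solving the equation at $y$ gives
\begin{equation}\label{eq:two}
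\phi^x=\chi_x-\tau t\chi_y,\qquad v_x=\alpha+\tau^2t .
\end{equation}
Here $(\chi_x,\alpha)$ is the pair $(\phi^x,v_x)$ of the graph with $y$ deleted. Likewise, $(\chi_y,\beta)$ is $(\phi^y,v_y)$ with $x$ deleted.

The next identity is a complex version of a formula of Ducatez~\cite{Ducatez}; see Ref.~\cite{Fyodorov} for a related Kac--Rice approach.

\begin{lemma}\label{lem:kr}
Let $h(E,\psi,H)\ge0$ be independent of the phase of $\psi$. With $\phi=\phi^x$,
\begin{equation}
\Ex\!\!\sum_{E:\,\psi(x)\ne0}\!\!h=\int\! d^2z\;\Ex\big[\rho(v_x)\,|\phi^T\phi|^2\,h\big].
\end{equation}
On the right, $h$ is evaluated at $E=z$, $\psi=\phi/\sqrt X$ and $V_x=v_x$.
\end{lemma}

\begin{proof}
Fix all variables except $V_x$. A point $z$ outside the spectrum of $H_{\{x\}^c}$ is an eigenvalue exactly when $V_x=v_x(z)$, and its eigenvector is $\phi$. Differentiating $T_{xx}$ gives $v_x'(z)=\phi^T\phi$. The claim is the area formula for the rational map $v_x$.

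Each of the finitely many remaining $z$ contributes for at most one value of $V_x$. Indeed, $H^T=H$ forces $(V_x-V_x')\psi(x)\psi'(x)=0$ for two such eigenvectors.
\end{proof}

\begin{lemma}\label{lem:dos}
If $W\to\infty$, the mean distribution of $E/\sigma$ converges to $\pi^{-1}e^{-|\zeta|^2}d^2\zeta$.
\end{lemma}

\begin{proof}
Let $M=H-z$, with $z/\sigma$ fixed. Since $\mathrm{Tr}A^2/(N\sigma^2)=W^{-2}\to0$, the singular values of $M/\sigma$ and of $(V-z)/\sigma$ have the same limiting law. By Girko's Hermitization lemma~\cite{BC}, so do the eigenvalues, provided the logarithm is uniformly integrable for the singular-value laws.

Large singular values are controlled by $\mathrm{Tr}M^\dagger M$. For small ones, take the Schur complement in the Hermitized resolvent and use $M^T=M$. This gives
\begin{equation*}
\eta\,(M^\dagger M+\eta^2)^{-1}_{xx}=\frac{\Delta}{|V_x-u|^2+\Delta^2}\le\frac1{2|V_x-u|},
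\end{equation*}
with $u$ and $\Delta>0$ independent of $V_x$. The mean fraction of singular values below $\eta$ is thus at most $C\eta/\sigma$.
\end{proof}

\subsection{Finite energy density}

We prove Theorem~\ref{th:finite}. We use the sparseness of extreme energies, as in Ref.~\cite{MW}, and a decoupling inequality in the spirit of Ref.~\cite{AM} with exponent close to $2$.

\emph{Deep sites.} Choose $\kappa>0$ such that every $z\in LD$ is at distance at least $2\kappa L$ from $[-\|A\|,\|A\|]$. For uniform hopping this is possible because $\|A\|=L$. For random signs, $\Pb(\|A\|>C\sqrt L+u)\le Ne^{-u^2/C}$~\cite{BvH}. We may therefore discard an event of probability $e^{-cL^2}$ and condition on the signs.

Let $R=\{y:|V_y|>\kappa L\}$. A site belongs to $R$ with probability $p=e^{-\kappa^2L/W^2}$. Let $R'=R\cup\{x\}$. If $(H-z)u=0$ off $R'$, inverting $H-z$ on the complement gives
\begin{equation}\label{eq:out}
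\|u-u_{R'}\|\le\frac{\|Au_{R'}\|}{\kappa L}\le\frac{\|u_{R'}\|}\kappa .
\end{equation}
Let $\cA$ be the event that no site has more than $k$ neighbors in $R$. Then $\Pb(\cA^c)\le N(Lp)^{k+1}$. On $\cA$, Cauchy--Schwarz gives $\|Au_{R'}\|^2\le(k+1)L\|u_{R'}\|^2$, and hence
\begin{equation}\label{eq:outA}
\|u\|^2\le\Big(1+\frac{C_1}L\Big)\|u_{R'}\|^2,\qquad\|Au\|^2\le CL\|u\|^2 .
\end{equation}

\emph{A second deep site has negligible weight.} Put $q=2-1/L$. For every $\beta\in\mathbb C$,
\begin{equation}\label{eq:dec}
\Ex\big[\one_{|V_y|>\kappa L}|V_y-\beta|^{-q}\big]\le CL^2p\;\Ex|V_y-\beta|^{-q}.
\end{equation}
To see this, let $\ell=\sigma+|\beta|$. The mean on the right is at least $c\ell^{-q}$. On the left, the region $|V_y-\beta|\ge\ell/2$ contributes at most $4p\ell^{-q}$. In the other region $\ell\le2(\sigma+|V_y|)$, so $\rho(V_y)\le CLp\ell^{-2}$ when $|V_y|>\kappa L$. The integral of $|V_y-\beta|^{-q}$ over that region is at most $2\pi L\ell^{2-q}$.

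Let $\phi=\phi^x$ and $J=\sum_{y\in R\setminus\{x\}}|\phi(y)|^q$. H\"older's inequality and Eq.~\eqref{eq:out} give
\begin{equation*}
\textstyle\sum_y|\phi(y)|^q\le\sqrt2\,\|\phi\|^q\le C(1+J).
\end{equation*}
Since $|\phi(y)|=|\tau|/|V_y-\beta|$, Eq.~\eqref{eq:dec} yields $\Ex J\le CL^2p\,(1+\Ex J)$.

We check that $\Ex J$ is finite. Each $\phi(y)$ is a signed sum of resolvent entries of the graph with $x$ deleted. Such an entry has the form $1/(V_y-\beta)$ or $-\tau/[(V_y-\beta)(V_w-\alpha)-\tau^2]$. If its modulus exceeds $u$, one of $V_y,V_w$ lies in a disc of radius $2/u$ determined by the other variables. (In the second form, distinguish whether one of the two factors exceeds $|\tau|/2$ in modulus.) The tail is thus $O(u^{-2})$, and $q<2$. We conclude that
\begin{equation}\label{eq:J}
\Ex J\le CL^2p .
\end{equation}

\emph{Counting states.} Call a state bad if $\|\psi\|_\infty^2<1-3C_1/L$. On $\cA$, an eigenstate with $E\in LD$ obeys
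\begin{equation*}
\textstyle\sum_x|V_x-E|^2|\psi(x)|^2=\|A\psi\|^2\le CL .
\end{equation*}
At least half of its weight therefore lies on sites with $|V_x-E|\le C\sqrt L$ and $|\psi(x)|^2\ge1/(4N)$. Apply Lemma~\ref{lem:kr} with $h=2|\psi(x)|^2$, restricted to such sites, to bad states and to $\cA$. The integrand is at most $2\rho(v_x)X$, and on its support
\begin{equation*}
\rho(v_x)\le e^{C\sqrt L}\rho(z),\qquad1+3C_1/L<X\le4N .
\end{equation*}
By Eq.~\eqref{eq:outA}, $X\le(1+C_1/L)(1+J^{2/q})$. The lower bound on $X$ then gives $X\le CLJ^{2/q}$, and the upper bound gives $X\le2X^{q/2}\le CLJ$. The mean number of bad states is thus at most
\begin{equation}\label{eq:bad}
N\Pb(\cA^c)+e^{C\sqrt L}p\,N\!\int_{LD}\rho .
\end{equation}

Conversely, Eqs.~\eqref{eq:outA} and~\eqref{eq:J} show that $X\le1+C/L$ with probability at least $1/2$. In that case $|\phi^T\phi|\ge1/2$ and $|v_x-z|\le\sqrt{L(X-1)}\le C$, so $\rho(v_x)\ge c\rho(z)$. Lemma~\ref{lem:kr} with $h=\one_{|\psi(x)|^2>1/2}$ shows that the mean number of all states in $LD$ is at least $cN\int_{LD}\rho$. This integral is at least $e^{-CL}$ with $C$ independent of $k$. Choosing $k$ large in Eq.~\eqref{eq:bad} proves Theorem~\ref{th:finite}.\qed

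\subsection{Zero energy density: delocalization}

Throughout this subsection $W\to\infty$, $W^2=O(\ln L)$ and $|z|\le C\sigma$. Passing to subsequences, we assume $g(z)\to g\in(0,\infty]$. Let $S_k(x)$ be the sphere of radius $k$ about $x$, and
\begin{equation*}
\textstyle Z_k(x)=\sum_{y\in S_k(x)}|\phi^x(y)|^2 .
\end{equation*}

Given a sequence of events $\cF$, we say that $\xi=O(a)$ \emph{on $\cF$} if $\one_{\cF}\xi/a$ is bounded in probability. We say $\xi=o(a)$ on $\cF$ if this ratio tends to zero in probability. A site $x$ is \emph{regular on $\cF$} if $Z_k(x)=O(1)$ on $\cF$ for every fixed $k$.

The law of $H$ is invariant under the symmetries of the cube, which has the following consequence.

(S) For a deterministic $B\subset S_k(x)$, the mean share of $Z_k(x)$ carried by $B$ is at most $|B|/|S_k(x)|$. The same holds with $|\phi^x|$ in place of $|\phi^x|^2$.

\begin{lemma}\label{lem:reg}
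Let $x$ be regular on $\cF$ and $y\sim x$. Then, on $\cF$,
\begin{equation}\label{eq:nbr}
v_x=z+o(\sigma),\quad(V_y-z)\phi^x(y)=-s_{xy}+o(1),
\end{equation}
and $y$ is regular on $\cF$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We have $|v_x-z|\le\sqrt{LZ_1}=o(\sigma)$. The equations for $\phi^x$ on $S_2=S_2(x)$ give
\begin{equation*}
\sum_{w\in S_2}|V_w-z|^2|\phi^x(w)|^2\le6L(Z_1+Z_3)=O(L).
\end{equation*}
Only $O(L^2/W)$ sites of $S_2$ have $|V_w-z|\le\sigma/\sqrt W$. Applying Cauchy--Schwarz separately to these sites and to the others gives $\sum_{S_2}|\phi^x|=O(L/\sqrt W)$. By (S), the part of this sum over the neighbors of $y$ is $o(1)$. The equation at $y$ now gives Eq.~\eqref{eq:nbr}.

\emph{Step 2.} Condition on all variables except $V_y$. For any event, the probability that it occurs while its conditional probability is below $c$ is at most $c$. On $\cF$ we may therefore assume that Eq.~\eqref{eq:nbr}, and the bounds on $\phi^x$ in a fixed ball, hold for a set of values of $V_y$ of probability at least $c$. This set contains two values $u_1,u_2$ with $|u_1-z|$, $|u_2-z|$ and $|u_1-u_2|$ all of order $\sigma$.

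By Eq.~\eqref{eq:two}, $(u_i-\beta)/\tau=s_{xy}(u_i-z)(1+o(1))$ for $i=1,2$. Hence $\tau=s_{xy}+o(1)$ and $\beta=z+o(\sigma)$. Subtracting the two versions of $\phi^x$ shows that, on each fixed ball, $\chi_y$ has norm $O(\sigma)$ and $\chi_x$ has norm $O(1)$. Also
\begin{equation*}
\phi^y=\chi_y-\frac{\tau}{V_x-\alpha}\chi_x=\chi_y+O(1/\sigma)
\end{equation*}
on such a ball. In particular, $Z_k(y)=O(\sigma^2)$ for all $k$.

\emph{Step 3.} Fix $k$ and put $B=S_{k+1}(x)\cap S_k(y)$. Let $\Xi$ and $\Xi'$ be the squared norms of $\chi_y$ on $B$ and on $S_{k+1}(x)$. The set $S_{k+1}(x)\setminus B$ is a share $(k+2)/L$ of $S_{k+2}(y)$. By (S) and Step~2, $\Xi'=\Xi+O(W^2)$.

Let $\cG$ be the event that $||\tau|-1|\le1/2$, $|\beta-z|\le\sigma$, and $\chi_x$ has squared norm at most $M$ on $S_{k+1}(x)$. It does not depend on $V_y$. On $\cG$, the amplitude $r=-\tau t$ has conditional density at least $c\sigma^{-2}|r|^{-4}$ for $|r|\ge1/\sigma$.

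Averaged over $\arg r$, the squared norm of $\phi^x=\chi_x+r\chi_y$ on $B$ is at least $|r|^2\Xi$. On the other hand, $Z_{k+1}(x)\le2M+2|r|^2\Xi'$. Thus (S) gives
\begin{align*}
\frac{k+1}L&\ge\frac c{\sigma^2}\,\Ex\Big[\one_{\cG}\int_{1/\sigma}^\infty\frac{\Xi\,dr}{r(M+r^2\Xi')}\Big]\\
&=\frac c{2M\sigma^2}\,\Ex\Big[\one_{\cG}\,\Xi\ln\Big(1+\frac{M\sigma^2}{\Xi'}\Big)\Big].
\end{align*}
For large $M$, $\Pb(\cF\setminus\cG)$ is as small as we wish. On $\cF$ we obtain
\begin{equation*}
\Xi\,\ln\Big(1+\frac{W^2L}{\Xi+O(W^2)}\Big)=O(W^2)=O(\ln L).
\end{equation*}
The left side increases with $\Xi$ and is asymptotic to $\Xi\ln L$ for fixed $\Xi$. Hence $\Xi=O(1)$. Finally, $B$ misses only a share $k/L$ of $S_k(y)$, so (S) gives $Z_k(y)=O(1)$.
\end{proof}

We now compute the weight carried by a shortest path $\gamma=(x_0=x,x_1,\dots,x_n)$. Write $\phi_i=\phi^x(x_i)$ and define $b_i$ by $|\phi_i/\phi_{i-1}|^2=L^{b_i}$. Let $T$ and $\chi_i$ refer to $U=\gamma$.

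\begin{lemma}\label{lem:path}
Let $x$ be regular on $\cF$, and fix $n$, $m$ and $\ep>0$. There are events $\cG_\gamma$, determined by the variables other than $V_\gamma$, with $\Pb(\cF\setminus\cG_\gamma)\to0$. On $\cG_\gamma$, each $\chi_i$ has norm at most $\ln L$ on the ball of radius $m$ about $x$.

For $\Omega\subset(-1+\ep,1-\ep)^n$, let $\cE_\gamma=\cG_\gamma\cap\{b\in\Omega\}$. Then, with uniform errors,
\begin{equation}\label{eq:path}
\Ex_{V_\gamma}\big[|\phi_n|^2\one_{\cE_\gamma}\big]=(1+o(1))\,\one_{\cG_\gamma}\Big(\frac{g(z)}{2L}\Big)^n|\Omega| ,
\end{equation}
and $v_x=z+o(\sigma)$ on $\cE_\gamma$. For large $L$, the events $\cE_\gamma$ of distinct paths with the same endpoint are disjoint.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reg} every $x_i$ is regular. By (S), $\phi^{x_i}(w)=O(L^{-d(x_i,w)/2})$ for each site $w$ of the subcube spanned by $\gamma$. The matrix $\Phi_{ji}=\phi^{x_i}(x_j)$ thus has unit diagonal and entries $O(L^{-|i-j|/2})$. By the Neumann series, $\Phi^{-1}$ obeys the same bounds. Its diagonal is $1+O(1/L)$, and $\Phi^{-1}_{ij}=-\Phi_{ij}+O(L^{-3/2})$ for $|i-j|=1$. Moreover,
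\begin{align*}
\chi_i&=\textstyle\sum_j\Phi^{-1}_{ji}\phi^{x_j},\\
V_\gamma-z+T&=\mathrm{diag}(V_{x_i}-v_{x_i})\,\Phi^{-1}.
\end{align*}
Together with Eq.~\eqref{eq:nbr}, these identities imply the stated norm bound and
\begin{gather*}
|T_{ii}|\le\eta_L\sigma,\qquad\big||T_{i-1,i}|-1\big|\le\eta_L,\\
|T_{ij}|\le L^{-(|i-j|-1)/2}\ln L\quad(i\ne j),\\
|\chi_i(w)|\le L^{-d(x_i,w)/2}\ln L ,
\end{gather*}
for some $\eta_L\to0$, outside a part of $\cF$ of vanishing probability. These conditions define $\cG_\gamma$.

Change variables from $V_{x_1},\dots,V_{x_n}$ to $\ln\phi_1,\dots,\ln\phi_n$ through
\begin{equation*}
\textstyle V_{x_i}=z-\sum_jT_{ij}\phi_j/\phi_i,\qquad\phi_0=1 .
\end{equation*}
A real version of this substitution appears in Ref.~\cite{STZ}. The map is one-to-one almost everywhere, because $V$ determines $\phi^x$. On $\cE_\gamma$ we have
\begin{equation}\label{eq:ratio}
|\phi_j/\phi_i|\le L^{(1-\ep)|i-j|/2}.
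\end{equation}
Hence $V_{x_i}=z+o(\sigma)$, and likewise $v_x=z-\sum_jT_{0j}\phi_j=z+o(\sigma)$.

Multiplying row $i$ of the Jacobian matrix by $\phi_i^2$ gives the Laplacian with edge weights $T_{ij}\phi_i\phi_j$, with row and column $0$ removed. Its determinant is the sum over spanning trees on $\{0,\dots,n\}$. By Eq.~\eqref{eq:ratio}, an edge $(i,j)$ with $j\ge i+2$ is lighter than every path edge between $i$ and $j$ by a factor $O(L^{-\ep/2}\ln L)$. In any spanning tree, it can be exchanged for one of these path edges. The path therefore dominates the sum, and the complex Jacobian has modulus $(1+o(1))/|\phi_n|$.

Its square cancels the weight $|\phi_n|^2$. Integrating over the phases leaves $[\pi\rho(z)\ln L]^n\,db$, which is Eq.~\eqref{eq:path}.

Finally, let $w\ne x_{i-1}$ be a neighbor of $x_i$ in $S_{i-1}(x)$. Then $d(x_j,w)\ge\max\{|j-i+1|,1\}$. On $\cE_\gamma$, this gives $\phi^x(w)=\sum_j\phi_j\chi_j(w)=o(\phi_{i-1})$. So $\gamma$ is recovered from its endpoint by always stepping inward to the largest amplitude. This proves disjointness.
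\end{proof}

There are $(1+o(1))L^n$ paths of length $n$. By disjointness,
\begin{equation}
\textstyle Y_n(\Omega):=\sum_\gamma|\phi_n|^2\one_{\cE_\gamma}\le Z_n(x).
\end{equation}
Let $\Omega_n^-$ consist of the $b\in(-1+\ep,1-\ep)^n$ whose partial sums are all below $-\ep$. The Sparre Andersen theorem~\cite{SA} states that a walk with independent, identically distributed, symmetric and continuous steps stays negative for $n$ steps with probability $\binom{2n}n4^{-n}$. Consequently,
\begin{equation}\label{eq:SA}
(g/2)^n|\Omega_n^-|\uparrow c_n(g)\qquad\text{as }\ep\to0 .
\end{equation}

The next lemma converts this mean weight into a statement about typical samples.

\begin{lemma}\label{lem:lln}
For fixed $M$, $n\ge1$ and $0\le a<c_n(g)$, we have $\Pb(X\le M,\,Z_n(x)\le a)\to0$.
\end{lemma}

\begin{proof}
For $m\ge n$, let
\begin{equation*}
\textstyle\cF_m=\big\{\sum_{k\le m}Z_k\le M+\frac1m,\ Z_n\le a+\frac1m\big\}.
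\end{equation*}
The numbers $P_m=\limsup_L\Pb(\cF_m)$ decrease to a limit $P$, and it suffices to show $P=0$. Along a subsequence, choose $m_L\to\infty$ with $\Pb(\cF_{m_L})\to P$. Then $x$ is regular on $\cF=\cF_{m_L}$.

Fix $m$ and a continuous function $\theta$ of $Z_0,\dots,Z_m$ with $\one_{\cF_{m+1}}\le\theta\le\one_{\cF_m}$. Let $\theta_\gamma$ be its value when $\phi^x$ is replaced by $\chi_0$. It does not depend on $V_\gamma$.

Take $\Omega=\Omega_n^-$. On $\cE_\gamma$ we have $|\phi_i|\le L^{-\ep/2}$ for $i\ge1$. Thus $\phi^x-\chi_0$ is uniformly small on the ball of radius $m$, and $\theta=\theta_\gamma+o(1)$. The same relation holds on $\cF$, where $\phi_i=O(L^{-1/2})$ and $\theta=1$. Hence $\Ex[\one_{\cG_\gamma}\theta_\gamma]\ge P-o(1)$, and Eq.~\eqref{eq:path} gives
\begin{equation*}
\Ex[\theta Z_n]\ge\Ex[\theta\,Y_n(\Omega_n^-)]\ge\Big(\frac{g(z)}2\Big)^n|\Omega_n^-|\,(P-o(1)).
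\end{equation*}
The left side is at most $(a+1/m)P_m+o(1)$. If $P>0$, letting $L\to\infty$, then $m\to\infty$ and $\ep\to0$, gives $a\ge c_n(g)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deloc}]
By Lemma~\ref{lem:lln}, $\Pb(X\le M)\to0$ whenever $M<\sum_nc_n(g)$. Apply Lemma~\ref{lem:kr} to the indicator that $|\psi(x)|^2=1/X$ exceeds the right side of Eq.~\eqref{eq:max}. For fixed $z/\sigma$, this event has vanishing probability. On it, $\rho(v_x)|\phi^T\phi|^2\le1/(\pi\sigma^2\delta^2)$.

By dominated convergence, the mean number of violating states with $E/\sigma$ in a compact set is $o(N)$. By Lemma~\ref{lem:dos}, the fraction of states outside a large compact set is arbitrarily small.
\end{proof}

\subsection{Zero energy density: localization}

We now take random signs. The mean of $X$ is infinite because of resolvent poles. By Eq.~\eqref{eq:two}, however, a pole of $\phi^x$ is also a pole of $v_x$, so a weight in $v_x$ removes the divergence. Define
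\begin{equation*}
f(v)=\min\Big\{1,\frac\sigma{|v|}\Big\},\qquad\|u\|_x^2=\sum_y\lambda^{d(x,y)}|u(y)|^2 .
\end{equation*}

\begin{lemma}\label{lem:mean}
There is an absolute constant $C_0$ with the following property. Let $\sigma\ge2$, $\lambda\ge1$ and $\hat g=(2\ln\sigma^2+C_0)/W^2$. If $\lambda\hat g<1$, then for all $z$
\begin{equation}\label{eq:mean}
\Ex\big[f(v_x)\|\phi^x\|_x^2\big]\le\frac1{1-\lambda\hat g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cO_n$ be the maximum of the left side over all induced subgraphs with at most $n$ sites, and over all $x$ in them. Clearly $\cO_1\le1$. It suffices to prove
\begin{equation}\label{eq:rec}
\cO_n\le1+\lambda\hat g\,\cO_{n-1}.
\end{equation}
We use two elementary Gaussian bounds:
\begin{equation}\label{eq:gauss}
\begin{gathered}
\rho(v+u)\le\rho(0)f(v)\quad\text{for }|u|\le\sigma/2,\\
\Ex|V_y-v|^{-1}\le Cf(v)/\sigma .
\end{gathered}
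\end{equation}

For each neighbor $y$ of $x$, use the notation of Eq.~\eqref{eq:two} and write $t_y$ for $t$. The vector $t_y\chi_y$ is column $y$ of the resolvent with $x$ deleted, so
\begin{equation*}
\textstyle\phi^x=\delta_x-\sum_{y\sim x}s_{xy}\,t_y\chi_y .
\end{equation*}
None of the $t_y,\chi_y$ depends on the signs at $x$.

\emph{Case 1: all $|t_y|\le\sigma$.} Bound $f(v_x)$ by $1$ and average over the signs at $x$. The cross terms vanish, whatever loops the graph has. Since $\|u\|_x^2\le\lambda\|u\|_y^2$, this case contributes at most
\begin{equation}\label{eq:orth}
1+\lambda\sum_{y\sim x}\Ex\big[|t_y|^2\one_{|t_y|\le\sigma}\|\chi_y\|_y^2\big].
\end{equation}
Integrate over $V_y$, splitting at $|V_y-\beta|=\sigma/2$. Equation~\eqref{eq:gauss} gives
\begin{align*}
\Ex_{V_y}\big[|t_y|^2\one_{|t_y|\le\sigma}\big]&\le\Big(2\pi\rho(0)\int_{1/\sigma}^{\sigma/2}\frac{du}u+\frac C{\sigma^2}\Big)f(\beta)\\
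&\le\frac{2\ln\sigma^2+C}{\sigma^2}\,f(\beta).
\end{align*}
Also $\Ex[f(\beta)\|\chi_y\|_y^2]\le\cO_{n-1}$. Thus Eq.~\eqref{eq:orth} is at most $1+\lambda W^{-2}(2\ln\sigma^2+C)\,\cO_{n-1}$.

\emph{Case 2: $|t_y|>\sigma$ for some $y$.} We use a union bound over $y$. By Eq.~\eqref{eq:two},
\begin{equation*}
f(v_x)\|\phi^x\|_x^2\le2f(\alpha+\tau^2t)\big(\|\chi_x\|_x^2+\lambda|\tau t|^2\|\chi_y\|_y^2\big).
\end{equation*}
For $|t|>\sigma$, the conditional density of $t$ is at most $\rho(0)f(\beta)|t|^{-4}$. Put $t_0=-\alpha/\tau^2$, or $t_0=0$ if $\tau=0$. Then
\begin{align*}
f(\alpha+\tau^2t)&\le f(\alpha)\big(1+|t|/|t-t_0|\big),\\
|\tau|^2f(\alpha+\tau^2t)&\le\sigma/|t-t_0| .
\end{align*}
For $j=2,3$, splitting at $|t-t_0|=\sigma$ shows that, uniformly in $t_0$,
\begin{equation*}
\int_{|t|>\sigma}\frac{d^2t}{|t|^j|t-t_0|}\le C\sigma^{1-j}.
\end{equation*}
The average over $V_y$ is therefore at most
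\begin{equation*}
C\sigma^{-4}f(\alpha)\|\chi_x\|_x^2+C\lambda\sigma^{-2}f(\beta)\|\chi_y\|_y^2 ,
\end{equation*}
whatever the value of $\tau$. Both terms refer to graphs with one site fewer. Summing over $y$ gives at most $C\lambda W^{-2}\cO_{n-1}$. Adding the two cases proves Eq.~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
(a) Apply Lemma~\ref{lem:kr} with $h=K|\psi(x)|^2\|\psi\|_x^2$. Since $K=X^2/|\phi^T\phi|^2$, the integrand is $\rho(v_x)\|\phi^x\|_x^2$. Now use $\rho\le\rho(0)f$, Lemma~\ref{lem:mean} and $\hat g\to g$, and sum over $x$.

(b) The idea is that the paths of Lemma~\ref{lem:path} already exhaust the bound of Lemma~\ref{lem:mean}. Take any sequence $z=o(\sigma)$ and $\lambda=1$. With $\hat\rho=\rho(v_x)/\rho(0)$,
\begin{equation}\label{eq:total}
\Ex[\hat\rho X]\le\Ex[f(v_x)X]\le(1-g)^{-1}+o(1).
\end{equation}
For large $L$ we have $|v_x|\le|z|+\sqrt{LX}\le\sigma\sqrt X$, so $f(v_x)X\ge\sqrt X$. Hence $X$ is bounded in probability, $x$ is regular on the whole probability space, and $\hat\rho\to1$ in probability.

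Let $\Omega_n$ consist of the $b\in(-1+\ep,1-\ep)^n$ whose partial sums all exceed $\ep$ in modulus. By Lemma~\ref{lem:path}, $\Ex[\hat\rho\,Y_n(\Omega_n)]\to(g/2)^n|\Omega_n|$, which tends to $g^n$ as $\ep\to0$. Since $\sum_{n\ge0}g^n=(1-g)^{-1}$, Eq.~\eqref{eq:total} shows that the nonnegative remainder
\begin{equation*}
\textstyle\mathcal R=X-1-\sum_{n=1}^mY_n(\Omega_n)
\end{equation*}
is arbitrarily small in probability when $m$ is large, $\ep$ is small and $L\to\infty$.

A path with a partial sum above $\ep$ forces $X>L^\ep$. With probability tending to one, therefore, $Y_n(\Omega_n)=Y_n(\Omega_n^-)$ for all $n\le m$. In that case
\begin{gather*}
0\le Z_n-Y_n(\Omega_n^-)\le\mathcal R,\qquad\textstyle\sum_{n>m}Z_n\le\mathcal R,\\
\max_{y\ne x}|\phi^x(y)|^2\le\max\{L^{-\ep},\mathcal R\}.
\end{gather*}
Equations~\eqref{eq:path} and~\eqref{eq:SA} give $\Ex Y_n(\Omega_n^-)\le c_n+o(1)$, whereas Lemma~\ref{lem:lln} gives $Z_n\ge c_n-o(1)$. The nonnegative variable $Y_n(\Omega_n^-)$ is thus rarely much below $c_n$ and has mean at most $c_n+o(1)$, so it concentrates at $c_n$. We conclude that, in probability,
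\begin{equation}\label{eq:lim}
\sum_n|Z_n-c_n(g)|\to0,\qquad\max_{y\ne x}|\phi^x(y)|\to0 .
\end{equation}
In particular, $X\to(1-g)^{-1/2}$.

It remains to count eigenstates. Let $B$ be the mid-spectrum disc and $N_B=N\rho(0)|B|$. By Lemma~\ref{lem:dos}, $B$ contains $(1+o(1))N_B$ states on average. Call a state good if it has a center as in (b). For small $\delta$ the center is unique.

Apply Lemma~\ref{lem:kr} with $h=K$ on good states centered at $x$, and $h=0$ otherwise. The integrand is $\rho(v_x)X^2$ on an event whose probability tends to one, by Eq.~\eqref{eq:lim}. Therefore
\begin{equation*}
\Ex\sum_{E\in B,\ \mathrm{good}}K\ge\frac{1-o(1)}{1-g}\,N_B .
\end{equation*}
Part (a) with $\lambda=1$ gives the matching upper bound for the sum over all states in $B$. Since $K\ge1$, the mean number of states that are not good is $o(N_B)$. The same two bounds show that the mean of $K$ tends to $1/(1-g)$.
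\end{proof}

For a good state, $|\psi(x)|^2=\sqrt{1-g}+O(\delta)$, and the other sites contribute at most $\delta$ to $IPR_2$. This gives Eq.~\eqref{eq:main} for $W>W_c$. Theorem~\ref{th:deloc} gives it for $W\le W_c$.

\section{Outlook \& Conclusion}\label{sec:concl}

In this work, we have located the transition of the non-Hermitian QREM with random hopping signs at $W_c=\sqrt{2\ln L}$. This proves the scaling proposed in Ref.~\cite{DK} for that model and corrects its prefactor. We have also obtained the participation ratio, the profile and the Petermann factor of the localized mid-spectrum states. At non-real energy density, arbitrarily weak disorder localizes almost all states, for uniform hopping as well.

Several questions remain open. For uniform hopping we have not proved localization just above $\sqrt{2\ln L}$. The proof of Theorem~\ref{th:loc} uses the random signs only to remove the cross terms in Eq.~\eqref{eq:orth}, and we conjecture that Eq.~\eqref{eq:main} holds without them. For the same model, Theorem~\ref{th:finite} leaves out the real segment $[-1,1]$.

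We also expect Eq.~\eqref{eq:max} to be sharp away from the band center. The mobility edge would then be the circle $g(E)=1$. Delocalization here means $IPR_2\to0$, and we have not determined whether those states are ergodic. Finally, our proofs rely on independent configuration energies, so they do not decide whether the monitored Heisenberg chain of Ref.~\cite{DK} is localized at every disorder strength.

\end{document}
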